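\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\rmin}{\rho_{\min}}
\newcommand{\rmax}{\rho_{\max}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

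\title[Fast flocking with arbitrary kernels]{Regularity and fast flocking in one-dimensional\\ Euler alignment with arbitrary kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the pressureless Euler alignment system on the circle with an arbitrary even kernel $\phi\ge0$ such that $z^2\phi(z)$ is integrable. No strict positivity, monotonicity, smoothness or scaling is assumed, and the local Navier--Stokes limit is included.

We determine exactly which smooth non-vacuous data flock. If $\phi$ is not integrable, all of them do. In particular, the solutions are globally smooth, as conjectured by An and Ryzhik. If $\phi\not\equiv0$ is integrable, the necessary and sufficient condition is $u_0'+\phi*\rho_0>0$. In both cases the solution converges exponentially in every $C^k$ to a traveling wave. Its profile is determined from the data by a convex minimization problem, and the optimal rate is a spectral gap of that profile.
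\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of main results}

\subsection{Flocking hydrodynamics with a general kernel}
The hydrodynamic counterpart \cite{HT2008} of the Cucker--Smale model \cite{CS2007} on $\T=\R/2\pi\Z$ is the system
\begin{equation}\label{e:main}
\left\{
\begin{aligned}
\rho_t+(\rho u)_x&=0,\\
u_t+uu_x&=[\cL,u](\rho):=\cL(\rho u)-u\cL\rho .
\end{aligned}\right.
\end{equation}
We consider it for all operators
\begin{equation}\label{e:L}
\cL f(x)=\kappa f''(x)+\mathrm{p.v.}\int_{-\pi}^{\pi}\phi(z)\big(f(x+z)-f(x)\big)\dd z
\end{equation}
in which $\kappa\ge0$ is a constant and $\phi$ is a measurable function on $\T$ with
\begin{equation}\label{e:phi}
\phi(z)=\phi(-z)\ge0,\qquad \int_{-\pi}^{\pi}z^2\phi(z)\dd z<\infty .
\end{equation}
The integral condition is needed for $\cL$ to act on smooth functions. For $\kappa=0$ the force is the usual alignment term $\int\phi(x-y)(u(y)-u(x))\rho(y)\dd y$. For $\phi=0$ it is the viscous term $\kappa\rho^{-1}(\rho^2u_x)_x$. The \emph{total strength} of the interaction is
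\[
\Sigma:=\int_\T\phi\dd z\in[0,\infty]\quad\text{if }\kappa=0,\qquad \Sigma:=\infty\quad\text{if }\kappa>0 ,
\]
and we always exclude the trivial case $\Sigma=0$. Throughout, smooth means $C^\infty$, and $|\cdot|_p$ is the norm of $L^p(\T)$.

The mass $\cM=\int_\T\rho\dd x>0$ and the mean velocity $\bar u=\cM^{-1}\int_\T\rho u\dd x$ are conserved. Following Shvydkoy and Tadmor \cite{ST2017b}, by \emph{flocking} we mean convergence to a traveling wave $(\rho_\infty(x-t\bar u),\bar u)$; for us the convergence will always be at least uniform. The kinetic energy $\cK(t)=\int_\T\rho|u-\bar u|^2\dd x$ obeys
\begin{equation}\label{e:energy}
\cK'=-2\cA_\rho(u),
\end{equation}
where
\begin{equation}\label{e:A}
\begin{split}
\cA_\rho(f)&:=-\int_\T\rho f\,[\cL,f](\rho)\dd x\\
&\phantom{:}=\kappa\int_\T\rho^2|f'|^2\dd x+\frac12\iint_{\T^2}\phi(x-y)|f(x)-f(y)|^2\rho(x)\rho(y)\dd x\dd y .
\end{split}
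\end{equation}
The natural rate attached to a density $\rho>0$ is therefore the spectral gap
\begin{equation}\label{e:gap}
\lambda(\rho):=\inf\Big\{\cA_\rho(f):\ f\in C^\infty(\T),\ \int_\T\rho f\dd x=0,\ \int_\T\rho f^2\dd x=1\Big\}.
\end{equation}
Clearly $\lambda(\rho)\ge\cM\inf\phi$, which is the alignment rate used in \cite{ST2017b}. For a short-range kernel this bound says nothing, and $\lambda(\rho(t))$ could degenerate if vacuum formed as $t\to\infty$.

\subsection{Smooth solutions must align}\label{s:align}
By Galilean invariance we may replace $u_0$ with $u_0-\bar u$. We do so in this subsection and in all proofs, so that $\bar u=0$.

Let $D_t=\partial_t+u\partial_x$, and let $\partial_x^{-1}$ denote the mean-zero primitive. The mass equation gives $D_t\partial_x^{-1}\cL\rho=-[\cL,u](\rho)$. This yields the well-known transport laws \cite{CCTT2016,ST2017a,DKRT2018}
\begin{equation}\label{e:transport}
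D_tw=0,\quad D_tq=0,\qquad w:=u+\partial_x^{-1}\cL\rho,\quad e:=w_x=u_x+\cL\rho,\quad q:=e/\rho ,
\end{equation}
where $q$ is defined as long as $\rho>0$.

The first law turns \eqref{e:main} into a gradient flow. For locally integrable kernels on the line this structure is known, see \cite{CZ2021,LT2023} and especially \cite{Ga2024}. In our setting it takes the following form. Let $\cX$ be the convex set of smooth maps $X:\R\to\R$ with $X'>0$ and $X(a+2\pi)=X(a)+2\pi$. For periodic functions put $\langle Y,Z\rangle=\int_\T YZ\rho_0\dd a$ and $\|Y\|^2=\langle Y,Y\rangle$. For $X\in\cX$ define
\begin{equation}\label{e:E}
\begin{gathered}
\rho_X=(\rho_0/X')\circ X^{-1},\qquad U(X)=w_0-(\partial_x^{-1}\cL\rho_X)\circ X,\\
\cE(X)=\frac12\int_\T\rho_X\,\partial_x^{-2}\cL\rho_X\dd x-\langle w_0,X-\id\rangle .
\end{gathered}
\end{equation}
By \eqref{e:transport}, the flow map $X(t)$ of a smooth solution satisfies
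\[
X_t=U(X),\qquad \rho(t)=\rho_{X(t)},\qquad \cK=\|X_t\|^2 .
\]
Consider a segment $X^s=X+sY$ in $\cX$, and write $\rho=\rho_{X^s}$ and $y=Y\circ(X^s)^{-1}$. Then $\partial_s\rho=-(\rho y)_x$, and consequently
\begin{equation}\label{e:var}
\partial_sU(X^s)=\big([\cL,y](\rho)\big)\circ X^s,\qquad
\partial_s\cE(X^s)=-\langle U(X^s),Y\rangle,\qquad
\partial_s^2\cE(X^s)=\cA_\rho(y).
\end{equation}
Thus $\cE$ is convex and $U=-\nabla\cE$. In particular $\langle U(X_1)-U(X_2),X_1-X_2\rangle\le0$, so smooth solutions with $\rho_0>0$ are unique. On the circle the orbits are also bounded, and the classical decay estimate for convex gradient flows (cf.\ \cite{Br1973}) gives a universal bound.

\begin{lemma}[Smooth solutions must align]\label{l:align}
Every global smooth solution of \eqref{e:main}, with or without vacuum, satisfies
\[
\cK(t)\le\frac{16\pi^2\cM}{t^2},\qquad t>0 .
\]
\end{lemma}

\begin{proof}
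Let $0\le s<t$. Over an interval shorter than $2\pi$, any map in $\cX$ has an increment between $0$ and $2\pi$. Hence the periodic function $X(t)-X(s)$ has oscillation at most $2\pi$. Its mean with respect to $\rho_0\dd a$ is zero because $\bar u=0$, so $|X(t)-X(s)|\le2\pi$. By convexity,
\[
\int_s^t\cK\dd\tau=\cE(X(s))-\cE(X(t))\le\langle U(X(s)),X(t)-X(s)\rangle\le2\pi\sqrt{\cM\cK(s)} .
\]
Therefore $G(s)=\int_s^\infty\cK\dd\tau$ is finite and $G^2\le-4\pi^2\cM G'$, which gives $G(s)\le4\pi^2\cM/s$. Since $\cK$ is non-increasing, $\frac t2\cK(t)\le G(t/2)\le8\pi^2\cM/t$.
\end{proof}

\subsection{Statement of main results}
Exponential flocking was proved in \cite{ST2017b} for two classes of kernels: strictly positive $\phi\in W^{2,\infty}$, for data with $u_0'+\phi*\rho_0>0$, and the periodization of $|z|^{-1-\alpha}$ with $1\le\alpha<2$, for non-vacuous data. The large-time behavior for $\cL=\partial_x^2$ was left as an open problem. Later work went in two directions.

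The first concerns regularity for singular kernels. The range $0<\alpha<1$ was settled in \cite{DKRT2018,ST2018}, and \cite{ST2018} also proves flocking there. Sufficiently regular kernels that behave like a power near the origin were treated in \cite{KT2018,MTX2021}. An and Ryzhik \cite{AR2020} conjectured that non-integrability of $\phi\ge0$ is enough for global regularity. They proved this for non-vacuous data and decreasing kernels close to $1/|z|$, under a H\"ormander--Mikhlin condition, a doubling condition and further monotonicity assumptions.

The second concerns kernels that are not bounded below. Dietert and Shvydkoy \cite{DS2021} proved for smooth kernels that $\cK(t)\lesssim\ln t/t$ and $|u-\bar u|_\infty\lesssim(\ln t/t)^{1/5}$, and obtained the first bound for some singular kernels as well. To our knowledge these are the best unconditional rates available. Faster convergence was obtained when the interaction is strong relative to the data \cite{MPT2019}, when bounds on the density are assumed \cite{Td2021}, and, for the density in $L^1$, when $e_0\equiv0$ \cite{LS2019}.

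Our results remove the structural hypotheses on the kernel in both directions.

\begin{theorem}[Integrable kernels]\label{t:int}
Let $\Sigma<\infty$, and let $\rho_0>0$ and $u_0$ be smooth on $\T$. If
\begin{equation}\label{e:sub}
u_0'+\phi*\rho_0>0\quad\text{on }\T,
\end{equation}
then \eqref{e:main} has a unique global smooth solution. There is a smooth profile $\rho_\infty>0$, with $\lambda_\infty:=\lambda(\rho_\infty)>0$, such that
\begin{equation}\label{e:L2rate}
|u(t)-\bar u|_2\le Ce^{-\lambda_\infty t},
\end{equation}
and for every $k\ge0$ and every $0<\delta<\lambda_\infty$,
\begin{equation}\label{e:Ckrate}
|u(t)-\bar u|_{C^k}+|\rho(t)-\rho_\infty(\cdot-t\bar u)|_{C^k}\le C_{k,\delta}\,e^{-\delta t}.
\end{equation}
If \eqref{e:sub} fails at some point, then $|\rho(t)|_\infty$ is unbounded on the maximal interval of existence.
\end{theorem}

\begin{theorem}[Singular kernels and viscosity]\label{t:sing}
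Let $\Sigma=\infty$, that is, let $\phi\notin L^1(\T)$ or $\kappa>0$. For all smooth $\rho_0>0$ and $u_0$ on $\T$, the system \eqref{e:main} has a unique global smooth solution. It satisfies \eqref{e:L2rate} and \eqref{e:Ckrate} with a smooth profile $\rho_\infty>0$ and $\lambda_\infty=\lambda(\rho_\infty)>0$.
\end{theorem}

Theorem~\ref{t:sing} proves the conjecture of \cite{AR2020} for non-vacuous data, and answers the question of \cite{ST2017b} on the Navier--Stokes case. The next result predicts the limiting profile, a problem discussed in \cite{LS2019,LLST2022}, and shows that the rate cannot be improved.

\begin{theorem}[The limiting flock and the optimal rate]\label{t:opt}\leavevmode
\begin{itemize}
\item[(i)] In both theorems $\rho_\infty=\rho_{X_\infty}$, where $X_\infty$ is the unique minimizer of the functional $\cE$ in \eqref{e:E} among all $X\in\cX$ with $\langle X-\id,1\rangle=0$.
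\item[(ii)] For every $\cL$, every smooth $\rho_*>0$ and every $\eta>0$, there is a solution covered by Theorem~\ref{t:int} or~\ref{t:sing} such that $\rho_\infty=\rho_*$ and, for some $c>0$,
\[
|u(t)-\bar u|_2\ge c\,e^{-(\lambda(\rho_*)+\eta)t},\qquad t\ge0 .
\]
\end{itemize}
\end{theorem}

\begin{example}[Vacuum cannot be allowed]
For fractional kernels, data with vacuum may blow up \cite{Tn2019,AC2021}. For smooth short-range kernels, vacuum may destroy the exponential rate. Let $\phi$ be smooth, positive on $(-1,1)$ and zero elsewhere, and let $\rho_0$ have support $[-\frac12,\frac12]$. Take $u_0$ small in $C^1$, equal to zero on $[-\frac12,\frac12]$ and at $\pi$, with $u_0'>0$ on $[1,2\pi-1]$. Then \eqref{e:sub} holds and the solution is global \cite{CCTT2016,ST2017a}. Since $\cK\equiv0$, the density is stationary. Near $x=\pi$ the velocity therefore solves the Burgers equation, and $u_x(\pi,t)=u_0'(\pi)/(1+tu_0'(\pi))$.
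\end{example}

The proofs rest on two main points. First, the slow decay in Lemma~\ref{l:align} beats the elementary bound $\rho\gtrsim1/t$. A resolvent inequality then upgrades the latter to a uniform lower bound (Lemma~\ref{l:lower}). Second, the total variation of $\log\rho$ is controlled for every singular kernel. We propagate a modulus of continuity for this variation, rather than for $\rho$ itself (Lemma~\ref{l:modulus}). The variation is monotone and additive as a function of the interval, and these two properties replace the usual assumptions on $\phi$.

\begin{remark}
We do not treat the open line or higher dimensions. For unidirectional flows on $\T^d$ with fractional kernels, see \cite{TX2026} and the references there.
\end{remark}

\section{Flocking with integrable kernels}

Sections~\ref{s:density} and~\ref{s:flock} apply to every operator \eqref{e:L}, and will be used again for singular kernels. Constants may depend on $\cL$ and on the data, but not on time. They are uniform over families of data that are bounded in every $C^k$ and have $\rho_0$, and also $u_0'+\phi*\rho_0$ if $\Sigma<\infty$, bounded below by a positive constant.

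The symbol of $-\cL$ is $\Psi(n)=\kappa n^2+\int_\T(1-\cos nz)\phi(z)\dd z$. It satisfies
\begin{equation}\label{e:symbol}
0<\Psi(n)\le Cn^2\quad(n\ne0),\qquad \lim_{|n|\to\infty}\Psi(n)=\Sigma .
\end{equation}
The limit follows from the Riemann--Lebesgue lemma, applied to $\min\{\phi,N\}$ with $N$ arbitrary if $\phi\notin L^1$.

From now on $\rho_0>0$. Let $m$ be a mass coordinate, defined by $m_x=\rho$ and $m_t=-\rho u$. Both $m$ and $w$ are transported, so
\begin{equation}\label{e:W}
w=W(m),\qquad q=W'(m),\qquad e=W'(m)\rho,
\end{equation}
where $W$ is a smooth $\cM$-periodic function that does not depend on time. We put $Q=|q_0|_\infty$.

\subsection{Uniform bounds on the density}\label{s:density}
The mass equation can be written as
\begin{equation}\label{e:rho}
D_t\rho=\rho\cL\rho-q\rho^2 .
\end{equation}
Let $\rho_+(t)$ and $\rho_-(t)$ be the maximum and the minimum of $\rho(\cdot,t)$. These functions are locally Lipschitz. Evaluating \eqref{e:rho} at extremal points, we get for a.e.\ $t$
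\begin{equation}\label{e:crude}
\rho_+'\le Q\rho_+^2,\qquad \rho_-'\ge-Q\rho_-^2,\qquad\text{and hence}\quad\rho_-(t)\ge\frac{c}{1+t}.
\end{equation}
For $\kappa=0$ the following upper bound is a variant of the argument in \cite[Section~3.1]{ST2017b}. Its hypothesis is automatic if $\Sigma=\infty$ and is equivalent to \eqref{e:sub} if $\Sigma<\infty$.

\begin{lemma}\label{l:upper}
If $\min q_0>-\Sigma$, then $\rho\le C$ as long as the solution is smooth. If $\kappa>0$, then also $|\rho_x|_2\le C$.
\end{lemma}

\begin{proof}
Let $\kappa=0$. Choose $N$ so that $\psi=\min\{\phi,N\}$ satisfies $\eps:=|\psi|_1+\min q_0>0$. At a maximum point of $\rho$ we have $\cL\rho\le\psi*\rho-|\psi|_1\rho_+$. Thus $\rho_+'\le\rho_+(N\cM-\eps\rho_+)$, and $\rho_+$ is bounded.

Let $\kappa>0$. The function $w$ is transported and $u$ obeys the maximum principle. Since $\Psi(n)\ge\kappa n^2$,
\[
\kappa|\rho_x|_2\le|\partial_x^{-1}\cL\rho|_2=|w-u|_2\le C .
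\]
Together with the conservation of mass this bounds $\rho$.
\end{proof}

\begin{lemma}\label{l:lower}
If a smooth solution is global and $\sup_{x,t}\rho<\infty$, then $\inf_{x,t}\rho>0$.
\end{lemma}

\begin{proof}
Lemma~\ref{l:align} and \eqref{e:crude} give
\begin{equation}\label{e:uL2}
|u(t)|_2^2\le\cK(t)/\rho_-(t)\le C/t,\qquad t\ge1 .
\end{equation}
Consider the resolvent $R=(Q+1-\cL)^{-1}=\int_0^\infty e^{-(Q+1)\tau}e^{\tau\cL}\dd\tau$. Each $e^{\tau\cL}$ is convolution with a probability measure. We claim that for some $c_0>0$,
\begin{equation}\label{e:R}
Rf\ge c_0\int_\T f\dd x\qquad\text{for all smooth }f\ge0 .
\end{equation}
If $\kappa>0$, this holds because $e^{\tau\cL}$ has a heat kernel as a convolution factor. If $\kappa=0$, put $\psi=\min\{\phi,1\}$. Then $e^{\tau\cL}$ has the convolution factor $e^{-\tau|\psi|_1}\sum_{n\ge0}\tau^n\psi^{*n}/n!$. The function $\psi*\psi$ is continuous and positive at the origin, so some power $\psi^{*n}$ is bounded below on $\T$ by a positive constant. This proves \eqref{e:R}.

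Since $u_x+\cL\rho=q\rho$, we have $(Q+1-\cL)\rho=(Q+1-q)\rho+u_x\ge\rho+u_x$. Applying $R$ gives
\begin{equation}\label{e:res}
\rho\ge c_0\cM+\partial_xRu .
\end{equation}
If $\kappa>0$, the symbol of $\partial_xR$ is square summable. Then $|\partial_xRu|_\infty\le C|u|_2$, and the lemma follows from \eqref{e:uL2} for large times and from \eqref{e:crude} for bounded times.

If $\kappa=0$, choose a smooth $\chi\ge0$ with $|\chi|_1=|\psi|_1$ and $|\psi-\chi|_1\sup\rho\le\frac14c_0\cM|\psi|_1$. By \eqref{e:res} and \eqref{e:uL2}, there is $t_1$ such that for $t\ge t_1$,
\[
\psi*\rho\ge\tfrac34c_0\cM|\psi|_1-|\chi'|_2|u|_2\ge\tfrac12c_0\cM|\psi|_1=:c_1 .
\]
At a minimum point of $\rho$ we have $\cL\rho\ge\psi*\rho-|\psi|_1\rho_-$. Hence
\[
\rho_-'\ge\rho_-\big(c_1-(Q+|\psi|_1)\rho_-\big),\qquad t\ge t_1,
\]
and $\rho_-$ stays away from zero.
\end{proof}

\subsection{From uniform bounds to flocking}\label{s:flock}

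\begin{lemma}\label{l:flock}
Suppose that a smooth solution is global, that $\inf_{x,t}\rho>0$, and that $\sup_t|\rho(t)|_{C^k}<\infty$ for every $k$. Then \eqref{e:L2rate}, \eqref{e:Ckrate} and the conclusion of Theorem~\ref{t:opt}\textup{(i)} hold.
\end{lemma}

\begin{proof}
By \eqref{e:symbol} and \eqref{e:W}, the velocity $u=W(m)-\partial_x^{-1}\cL\rho$ is bounded in every $C^k$. Interpolation gives
\begin{equation}\label{e:interp}
|u|_{C^k}\le C_{k,\theta}|u|_2^{\theta}\qquad\text{for all }k\ge0,\ 0<\theta<1 .
\end{equation}
The gap $\lambda(\rho)$ is the infimum of $\cA_\rho(f)/\min_{c\in\R}\int\rho|f-c|^2$ over non-constant $f$. By \eqref{e:A} it follows that
\begin{equation}\label{e:compare}
\Gamma^{-1}\rho\le\tilde\rho\le\Gamma\rho\quad\Longrightarrow\quad\lambda(\tilde\rho)\ge\Gamma^{-3}\lambda(\rho).
\end{equation}
Since $\lambda(1)=\inf_{n\ne0}\Psi(n)>0$, we get $\lambda(\rho(t))\ge c>0$. By \eqref{e:energy},
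\begin{equation}\label{e:Kdecay}
\cK'\le-2\lambda(\rho(t))\cK\le-2c\cK .
\end{equation}
By \eqref{e:interp}, both $u$ and $\rho_t=-(\rho u)_x$ now decay exponentially in every $C^k$. So $\rho(t)$ converges exponentially to a smooth $\rho_\infty>0$. A second use of \eqref{e:compare} gives $\lambda(\rho(t))\ge\lambda_\infty-Ce^{-ct}$, with a new $c>0$. The error is integrable in time, so \eqref{e:Kdecay} yields \eqref{e:L2rate}. Then \eqref{e:Ckrate} follows from \eqref{e:interp} and the mass equation.

The flow map solves $X_t=u(X,t)$, and all derivatives of $u$ decay exponentially. Hence $X(t)$ converges with all derivatives to some $X_\infty\in\cX$. Passing to the limit, we find
\[
\rho_{X_\infty}=\rho_\infty,\qquad U(X_\infty)=0,\qquad \langle X_\infty-\id,1\rangle=0 .
\]
By \eqref{e:var}, $X_\infty$ minimizes $\cE$. Since $\lambda(\rho)>0$ for every smooth $\rho>0$, the functional $\cE$ is strictly convex in all non-constant directions. This gives uniqueness.
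\end{proof}

\subsection{Proof of Theorem~\ref{t:int}}\label{s:int}
We use the local theory for integrable kernels \cite[Theorem~2.1]{Tn2020}: if $\phi\in L^1$, smooth data give a local smooth solution, which can be continued as long as $\int_0^T(|\rho|_\infty+|u_x+\phi*\rho|_\infty)\dd t$ is finite. Here $u_x+\phi*\rho=(q+\Sigma)\rho$, so the solution continues as long as $\rho$ is bounded.

Put $v=1/(\rho\circ X)$, so that $\partial_aX=\rho_0v$. Equation \eqref{e:rho} becomes
\begin{equation}\label{e:v}
v_t+bv=q_0+\Sigma,\qquad b:=(\phi*\rho)\circ X .
\end{equation}
Suppose that $\rho$ is bounded on the maximal interval of existence. Then the solution is global, and Lemma~\ref{l:lower} gives
\begin{equation}\label{e:vb}
c\le v\le C,\qquad b\ge c>0 .
\end{equation}
If $q_0(a)+\Sigma\le0$ for some $a$, then \eqref{e:v} forces $v(a,t)\to0$, contradicting \eqref{e:vb}. This proves the last assertion of the theorem.

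Now assume \eqref{e:sub}. By Lemma~\ref{l:upper} the density is bounded, so the solution is global and \eqref{e:vb} holds. We show by induction that $v$ is bounded in every $C^k$. Suppose that it is bounded in $C^{k-1}$, where $k\ge1$. Then composition with $X$ or $X^{-1}$ is uniformly bounded on $C^j$ for $j\le k$. Therefore
\[
|\rho|_{C^{k-1}}+|b|_{C^{k-1}}\le C,\qquad |\rho|_{C^k}\le C(1+|v^{(k)}|_\infty).
\]
Write $\phi$ as a smooth function plus a remainder of $L^1$ norm at most $\eps$. This gives
\[
|b^{(k)}|_\infty\le C|\phi*\rho|_{C^k}\le C\eps|v^{(k)}|_\infty+C_\eps .
\]
Differentiating \eqref{e:v} $k$ times, we obtain
\[
|v^{(k)}_t+bv^{(k)}|\le C\eps|v^{(k)}|_\infty+C_\eps ,
\]
with $C$ independent of $\eps$. For small $\eps$ the damping $b\ge c$ dominates, so $v^{(k)}$ is bounded. Thus $\rho$ is bounded in every $C^k$, and Lemma~\ref{l:flock} completes the proof. \qed

\section{Flocking with singular kernels}

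We write $\delta_zf(x)=f(x+z)-f(x)$ and $\Delta_z=\frac12(\delta_z+\delta_{-z})$. To treat the two parts of $\cL$ together, we use the notation
\[
\int F(z)\dd\nu:=\int_{-\pi}^{\pi}F(z)\phi(z)\dd z+2\kappa\lim_{z\to0}\frac{F(z)}{z^2}.
\]
This operation is linear and monotone, and $\int z^2\dd\nu<\infty$. For smooth $f$ and $g$,
\begin{equation}\label{e:sym}
\cL f=\int\Delta_zf\dd\nu,\qquad -\int_\T f\cL g\dd x=\frac12\int\!\!\int_\T\delta_zf\,\delta_zg\dd x\dd\nu .
\end{equation}
We put $\cD(f)=-\int_\T f\cL f\dd x=\frac12\int|\delta_zf|_2^2\dd\nu$.

The a priori estimates of this section concern a smooth solution on $[0,T)$, where $T\le\infty$, such that
\begin{equation}\label{e:bounds}
0<\rmin\le\rho(x,t)\le\rmax<\infty .
\end{equation}
Their constants may depend on $\rmin$ and $\rmax$, but not on $T$. From \eqref{e:W} we have
\begin{equation}\label{e:ebounds}
|e|\le C,\qquad |e'|\le Q|\rho'|+C .
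\end{equation}

\subsection{A continuation criterion}
All derivatives of the solution are controlled by the quantity
\[
B(t):=\int|\delta_z\rho(t)|_\infty^2\dd\nu .
\]

\begin{lemma}\label{l:Hk}
For every operator \eqref{e:L} and every $k\ge1$,
\begin{equation}\label{e:Hk}
\ddt|\rho^{(k)}|_2^2+\rmin\cD(\rho^{(k)})\le C(1+B)\big(1+|\rho^{(k)}|_2^2\big),
\end{equation}
where $C$ depends only on $k$, $\rmin$, $\rmax$ and $W$.
\end{lemma}

\begin{proof}
We use the Gagliardo--Nirenberg inequalities for periodic functions,
\begin{equation}\label{e:GN}
|f^{(j)}|_{2k/j}\le C|f|_\infty^{1-j/k}|f^{(k)}|_2^{j/k},\qquad0\le j\le k .
\end{equation}
By \eqref{e:W}, $e^{(k)}$ is a linear combination of terms $W^{(n)}(m)\rho^{(j_1)}\cdots\rho^{(j_n)}$ with $\sum j_i\le k$. So H\"older's inequality and \eqref{e:GN} give $|e^{(k)}|_2\le C(1+|\rho^{(k)}|_2)$.

Differentiate the mass equation $k$ times, test with $\rho^{(k)}$, and substitute $u_x=e-\cL\rho$. The result is
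\[
\frac12\ddt|\rho^{(k)}|_2^2=\sum_{j=0}^kc_j\int_\T\rho^{(k)}\rho^{(k-j)}\big(\cL\rho^{(j)}-e^{(j)}\big)\dd x,
\]
where $c_0=k+\frac12$ and $c_j=\binom{k+1}{j+1}$ for $j\ge1$. By \eqref{e:GN}, the terms containing $e$ are bounded by $C(1+|\rho^{(k)}|_2^2)$. By \eqref{e:sym}, the remaining terms add up to $-\frac12\sum_jc_j\int(I_j+I_j')\dd\nu$, where
\[
I_j=\int_\T\rho^{(k-j)}\,\delta_z\rho^{(k)}\,\delta_z\rho^{(j)}\dd x,\qquad
I_j'=\int_\T\rho^{(k)}(x+z)\,\delta_z\rho^{(k-j)}\,\delta_z\rho^{(j)}\dd x .
\]
Fix $z$, and put $\mathsf a=|\delta_z\rho^{(k)}|_2$ and $\mathsf b=|\rho^{(k)}|_2|\delta_z\rho|_\infty$. Then $I_k\ge\rmin\mathsf a^2$. Applying \eqref{e:GN} to $\rho$ and to $\delta_z\rho$, we get
\[
|I_j|\le C\mathsf a^{1+j/k}\mathsf b^{1-j/k}\quad(j<k),\qquad |I_j'|\le C\mathsf a\mathsf b\quad(j\le k).
\]
Since $c_k=1$, Young's inequality gives $\sum_jc_j(I_j+I_j')\ge\frac12\rmin\mathsf a^2-C\mathsf b^2$. Integration against $\nu$ yields \eqref{e:Hk}.
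\end{proof}

\begin{lemma}\label{l:local}
Smooth data with $\rho_0>0$ give a local smooth solution. A smooth solution on $[0,T)$, $T<\infty$, extends beyond $T$ if \eqref{e:bounds} holds and $\int_0^TB\dd t<\infty$.
\end{lemma}

\begin{proof}
Let $\cL_n$ be the operator without viscosity and with the bounded kernel
\[
\phi_n=\min\{\phi,n\}+3\kappa n^3\mathbf 1_{\{|z|<1/n\}} .
\]
Then $\int z^2\phi_n\dd z\le\int z^2\dd\nu$. The operators $\cL_n:H^{k+2}\to H^k$ are uniformly bounded and converge strongly to $\cL$. Solve the system for $\cL_n$ with data $(\rho_0,\,w_0-\partial_x^{-1}\cL_n\rho_0)$, so that $W$ and $Q$ do not depend on $n$. By \eqref{e:crude} and the local theory quoted in Section~\ref{s:int}, the solutions exist and satisfy \eqref{e:bounds} on a common time interval, with common constants.

For these solutions $B\le C|\rho'|_\infty^2\le C|\rho''|_2^2$, uniformly in $n$. So \eqref{e:Hk} with $k=2$ bounds $\rho$ in $H^2$ on a possibly shorter common interval. On that interval \eqref{e:Hk} then bounds $\rho$ in every $H^k$. The velocities $W(m)-\partial_x^{-1}\cL_n\rho$ and the time derivatives are bounded accordingly. A subsequence therefore converges to a smooth solution of \eqref{e:main}.

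For fixed $\cL$ and $W$, the time of existence depends only on $\min\rho_0$, $\max\rho_0$ and $|\rho_0''|_2$. Under the hypotheses of the second assertion, \eqref{e:Hk} and Gr\"onwall's lemma bound $|\rho''|_2$ on $[0,T)$. We can thus restart the solution close to $T$ and extend it.
\end{proof}

\subsection{Uniform continuity of the density}
In this subsection $\kappa=0$ and $\phi\notin L^1$. Put
\[
\sigma=(\log\rho)_x,\qquad V(I,t)=\int_I|\sigma(x,t)|\dd x .
\]
We have $D_t\log\rho=\cL\rho-e$, and the pull-back of $\sigma\dd x$ by the flow is $\partial_a(\log\rho\circ X)\dd a$. Hence, if an interval $I(t)$ and a bounded measurable function $s$ are both transported by the flow, then
\begin{equation}\label{e:sigma}
\ddt\int_{I(t)}s\,\sigma\dd x=\int_{I(t)}s\,(\cL\rho'-e')\dd x .
\end{equation}
We apply this at a time $t_0$ with $s(\cdot,t_0)=\operatorname{sgn}\sigma(\cdot,t_0)$. Then $\int_{I(t)}s\sigma\dd x\le V(I(t),t)$, with equality at $t_0$. Moreover, $\sigma$ and $\rho'$ have the same sign, so at time $t_0$ we have the pointwise inequality
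\begin{equation}\label{e:Kato}
s\,\Delta_z\rho'\le\Delta_z|\rho'| .
\end{equation}

\begin{lemma}\label{l:TV}
There is $V_*\ge1$ such that $|\sigma(t)|_1\le V_*$ for all $t<T$.
\end{lemma}

\begin{proof}
Choose $\psi=\min\{\phi,N\}$ with $|\psi|_1\ge Q+2$, and a smooth $\chi$ with $|\psi-\chi|_1\le1$. Then $|\psi*\rho'|_1\le|\rho'|_1+|\chi'|_1\cM$. The function $|\sigma(t)|_1$ is locally Lipschitz, and wherever it is differentiable its derivative is given by \eqref{e:sigma} with $I=\T$. By \eqref{e:Kato}, the part $\phi-\psi$ of the kernel makes a non-positive contribution. Using \eqref{e:ebounds}, we obtain
\[
\ddt|\sigma|_1\le|\psi*\rho'|_1-|\psi|_1|\rho'|_1+Q|\rho'|_1+C\le C-|\rho'|_1\le C-\rmin|\sigma|_1 .\qedhere
\]
\end{proof}

Next we show that the variation cannot concentrate on short intervals. Define, for $r>0$,
\[
h(r)=\int_{-\pi}^{\pi}\frac{z^2}{(r+|z|)^2}\,\phi(z)\dd z .
\]
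This function is decreasing, $h(r)\le Cr^{-2}$, and $h(0+)=\int\phi=\infty$. The argument below follows the breakthrough scheme of \cite{KNV2007}, which was brought to the alignment system in \cite{DKRT2018}. Moduli given by a small power of an intrinsic scale of the kernel appear in \cite{KM2017,AR2020}.

\begin{lemma}[A modulus of continuity for the variation]\label{l:modulus}
There are $A,\gamma>0$ such that
\[
V(I,t)\le A\,h(|I|)^{-\gamma/2}
\]
for all $t<T$ and all intervals $I$ of length $0<|I|\le2\pi$.
\end{lemma}

\begin{proof}
\emph{Step 1: the modulus.} Put $\ell=h^{-1/2}$ and $\ell(0)=0$. With $h_j(r)=\int z^2(r+|z|)^{-j}\phi\dd z$, the Cauchy--Schwarz inequality gives
\[
\ell''=3h^{-5/2}(h_3^2-h_2h_4)\le0 .
\]
So $\ell$ is increasing and concave. Set
\[
\omega=A\ell^\gamma,\qquad \gamma=\min\big\{2^{-8}V_*^{-1},\ 2^{-20}(\rmin/\rmax)^2\big\}.
\]
Then $\omega$ is increasing and concave, and $\omega(r)/r\to\infty$ as $r\to0$, because $\ell(r)\ge cr$. A number $\xi_0\in(0,1)$, independent of $A$, will be fixed in Step~5. We take $A$ so large that
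\begin{equation}\label{e:Achoice}
\omega(\xi_0)>V_*,\qquad \omega(r)\ge(1+|\sigma(0)|_\infty)\,r\quad\text{for }0<r\le2\pi .
\end{equation}
We claim that $V(I,t)<\omega(|I|)$ for all $I$ and $t$ as in the statement.

\emph{Step 2: the breakthrough.} By \eqref{e:Achoice}, the claim holds at $t=0$, and it holds at all times if $|I|\ge\xi_0$. On a compact time interval it also holds for all sufficiently short $I$, since $\sigma$ is bounded there. If the claim fails, then by compactness there are a first time $t_0>0$ and an interval $I=[x_1,x_2]$ of length $\xi\in(0,\xi_0)$ such that
\begin{equation}\label{e:touch}
V(I,t_0)=\omega(\xi),\qquad V(I',t)\le\omega(|I'|)\quad\text{whenever }t\le t_0,\ |I'|\le2\pi .
\end{equation}
Write
\[
\omega_0=\omega(\xi),\qquad\beta=\ell'(\xi)/\ell(\xi),\qquad p=\omega'(\xi)=\gamma\beta\omega_0 .
\]
Concavity gives $\beta\xi\le1$, and Lemma~\ref{l:TV} gives $\omega_0\le V_*$. Hence
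\begin{equation}\label{e:small}
p\xi\le\gamma\omega_0\le2^{-8}.
\end{equation}
Transport $I$ and $s=\operatorname{sgn}\sigma(\cdot,t_0)$ by the flow. The function $\int_{I(t)}s\sigma\dd x-\omega(|I(t)|)$ is non-positive before $t_0$ and vanishes at $t_0$, so its derivative at $t_0$ is non-negative. Since $\ddt|I(t)|=\int_{I(t)}(e-\cL\rho)\dd x$, formula \eqref{e:sigma} gives
\[
0\le\int_I(s\cL\rho'+p\cL\rho)\dd x+\int_I(|e'|+p|e|)\dd x .
\]
From here on the time $t_0$ is suppressed. By \eqref{e:ebounds}, \eqref{e:Achoice} and \eqref{e:small}, the last integral is at most $C_1\omega_0$, with $C_1$ independent of $A$ and $\xi_0$. By \eqref{e:Kato} we arrive at
\begin{equation}\label{e:break}
0\le\int_{-\pi}^{\pi}J(z)\phi(z)\dd z+C_1\omega_0,\qquad J(z):=\int_I\Delta_zP\dd x,\quad P:=\rho\,(|\sigma|+p).
\end{equation}
The function $J$ is even. We estimate it for each $z\in(0,\pi]$ separately.

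\emph{Step 3: the short range $z\le\xi$.} We have
\begin{equation}\label{e:Jends}
2J(z)=\Big(\int_{x_2}^{x_2+z}P-\int_{x_2-z}^{x_2}P\Big)+\Big(\int_{x_1-z}^{x_1}P-\int_{x_1}^{x_1+z}P\Big).
\end{equation}
The two brackets are treated in the same way, so consider the first. Let $\zeta(x)=\int_{x_2}^x(|\sigma|+p)\dd y$. Then $P=\rho\zeta'$ and $|\log\rho(x)-\log\rho(x_2)|\le|\zeta(x)|$. Thus $\rho\le\rho(x_2)e^{\zeta}$ to the right of $x_2$, and $\rho\ge\rho(x_2)e^{\zeta}$ to the left of $x_2$. Integrating, we bound the bracket by
\begin{equation}\label{e:bracket}
\rho(x_2)\big(e^{\zeta(x_2+z)}+e^{\zeta(x_2-z)}-2\big).
\end{equation}
Put $d=\omega(\xi)+pz-\omega(\xi+z)\in[0,pz]$. By \eqref{e:touch} and the additivity of $V$,
\begin{align*}
V([x_2,x_2+z])&\le\omega(\xi+z)-\omega(\xi)=pz-d,\\
V([x_2-z,x_2])&\ge\omega(\xi)-\omega(\xi-z)\ge pz .
\end{align*}
Hence $\zeta(x_2+z)\le2pz-d$ and $\zeta(x_2-z)\le-2pz$. Since $e^y\le1+y+y^2$ for $|y|\le1$, the expression \eqref{e:bracket} is at most $\rho(x_2)(8p^2z^2-d)$.

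By concavity $\ell(\xi+z)\le\ell(\xi)(1+\beta z)$. Also $(1+y)^\gamma\le1+\gamma y-\frac\gamma{16}y^2$ for $0\le y\le1$, because $\gamma\le\frac12$. These two facts, and then \eqref{e:small}, give
\[
d\ge\tfrac1{16}\gamma\omega_0\beta^2z^2,\qquad 8p^2z^2\le\tfrac1{32}\gamma\omega_0\beta^2z^2 .
\]
So each bracket in \eqref{e:Jends} is at most $-\frac1{32}\rmin\gamma\omega_0\beta^2z^2$, and
\begin{equation}\label{e:short}
\int_{|z|\le\xi}J\phi\dd z\le-\tfrac1{32}\rmin\gamma\omega_0(\beta\xi)^2S,\qquad S:=\xi^{-2}\int_{|z|\le\xi}z^2\phi\dd z .
\end{equation}

\emph{Step 4: the long range $z>\xi$.} Now $I$ and $I+z$ are disjoint and lie in an interval of length $\xi+z<2\pi$. The same is true of $I$ and $I-z$. By \eqref{e:touch}, additivity, and the inequality $y^\gamma-1\le\gamma(y-1)$,
\[
V(I\pm z)\le\omega(\xi+z)-\omega(\xi)\le\gamma\omega_0\Big(\frac{\ell(2z)}{\ell(\xi)}-1\Big).
\]
Together with $p\xi\le\gamma\omega_0$ this yields
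\[
J(z)=\frac12\int_{I+z}P+\frac12\int_{I-z}P-\int_IP\le\omega_0\Big(\gamma\rmax\frac{\ell(2z)}{\ell(\xi)}-\rmin\Big).
\]
Let $N(r)=\int_{r<|z|\le\pi}\phi\dd z$. The definition of $h$ gives $h(2r)\ge N(r)/9$. Since $N'=-2\phi$ a.e.,
\[
\int_{\xi<|z|\le\pi}\ell(2|z|)\phi\dd z\le3\int_0^{N(\xi)}y^{-1/2}\dd y=6\sqrt{N(\xi)} .
\]
Writing $N=N(\xi)$ and $h=h(\xi)$, we conclude that
\begin{equation}\label{e:long}
\int_{\xi<|z|\le\pi}J\phi\dd z\le\omega_0\big(6\gamma\rmax\sqrt{Nh}-\rmin N\big)\le\omega_0\Big(18\gamma^2\frac{\rmax^2}{\rmin}h-\frac12\rmin N\Big).
\end{equation}

\emph{Step 5: conclusion.} We have $h\le S+N$ and $\beta\xi=\xi h_3(\xi)/h\ge S/(8h)$. So either $N\ge h/2$, or else $S\ge h/2$ and $\beta\xi\ge1/16$. In both cases
\[
\tfrac1{32}\gamma(\beta\xi)^2S+\tfrac12N\ge2^{-14}\gamma h .
\]
Thus the gain in \eqref{e:short} and \eqref{e:long} is of order $\gamma$, while the loss is of order $\gamma^2$. By the choice of $\gamma$ we have $18\gamma\rmax^2/\rmin\le2^{-15}\rmin$, and \eqref{e:break} becomes
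\[
0\le\omega_0\big(C_1-2^{-15}\gamma\rmin h(\xi)\big).
\]
Since $h(0+)=\infty$, we can fix $\xi_0$ so that $2^{-15}\gamma\rmin h(\xi_0)>C_1$. As $\xi<\xi_0$, this is a contradiction.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{t:sing}}
We return to a general $\cL$ with $\Sigma=\infty$. Under \eqref{e:bounds}, the functions $\rho(\cdot,t)$ have a common modulus of continuity that does not depend on $T$. This follows from Lemma~\ref{l:modulus} if $\kappa=0$, and from Lemma~\ref{l:upper} if $\kappa>0$. Moreover, $\Psi(n)\to\infty$ and the Fourier coefficients of $\rho$ are bounded in terms of $\cM$. Hence for all $k\ge1$ and $\Gamma>0$,
\begin{equation}\label{e:coercive}
\cD(\rho^{(k)})\ge\Gamma|\rho^{(k)}|_2^2-C_{k,\Gamma}.
\end{equation}
We pass from continuity to an $H^1$ bound by means of a convex weight, in the spirit of Bernstein's method.

\begin{lemma}\label{l:H1}
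For $0\le t_1\le t_2<T$ we have $\int_{t_1}^{t_2}B\dd t\le C(1+t_2-t_1)$.
\end{lemma}

\begin{proof}
Let $\eps\in(0,1)$ be a number depending only on $\rmin$ and $\rmax$, to be chosen below. By the uniform continuity there is a smooth mollifier $\chi$ such that $r:=\rho-\chi*\rho$ satisfies $|r|\le\eps$ on $\T\times[0,T)$. The functions $(\chi*\rho)'$, $\cL(\chi*\rho)$ and
\[
D_t(\chi*\rho)=u\,(\chi'*\rho)-\chi'*(\rho u)
\]
are bounded, since $u$ obeys the maximum principle. Put $g=\rho'$, so that $D_tg=-2u_xg-\rho u_{xx}$. From $u_x=e-\cL\rho$ and \eqref{e:ebounds} we obtain
\[
u_x=-\cL r+O(1),\qquad D_tr=\rho\cL r+O(1),\qquad D_tg=\rho\cL g+2g\cL r+O(1+|g|),
\]
with constants depending on $\chi$. Introduce
\[
\Theta=1+r^2/\eps\in[1,2],\qquad F=2\rho r/\eps+3\Theta .
\]
Using $\ddt\int f=\int(D_tf+u_xf)$ and then \eqref{e:sym}, we find
\begin{equation}\label{e:weighted}
\begin{split}
\ddt\int_\T\Theta g^2\dd x&\le\int_\T\big(2\rho\Theta g\,\cL g+Fg^2\cL r\big)\dd x+C(1+|g|_2^2)\\
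&=-\frac12\int\!\!\int_\T\Xi\dd x\dd\nu+C(1+|g|_2^2),
\end{split}
\end{equation}
where $\Xi=2\delta_z(\rho\Theta g)\,\delta_zg+\delta_z(Fg^2)\,\delta_zr$.

Let $\{f\}=\frac12(f(x)+f(x+z))$, so that $\delta_z(f_1f_2)=\{f_1\}\delta_zf_2+\{f_2\}\delta_zf_1$. Then
\[
\Xi=2\{\rho\Theta\}(\delta_zg)^2+2\{g\}\,\delta_zg\,\big(\delta_z(\rho\Theta)+\{F\}\delta_zr\big)+\{g^2\}\,\delta_zF\,\delta_zr,
\]
and
\[
\delta_zF=\tfrac2\eps\{\rho\}\delta_zr+\tfrac2\eps\{r\}\delta_z\rho+3\delta_z\Theta .
\]
We have $|r|\le\eps$, $|F|\le2\rmax+6$, $|\delta_z\Theta|\le2|\delta_zr|$ and $|\delta_z\rho|\le|\delta_zr|+C_\chi|z|$. With $G=\{g^2\}^{1/2}\ge|\{g\}|$, it follows that
\[
\Xi\ge2\rmin(\delta_zg)^2+\frac{2\rmin}{\eps}G^2(\delta_zr)^2-C_0G\big(|\delta_zr|+C_\chi|z|\big)\big(|\delta_zg|+G|\delta_zr|\big),
\]
where $C_0$ depends only on $\rmax$. If $\eps$ is small enough in terms of $\rmin$ and $C_0$, Young's inequality gives $\Xi\ge\rmin(\delta_zg)^2-Cz^2G^2$. We insert this in \eqref{e:weighted} and use \eqref{e:coercive} with $k=1$ on half of the dissipation:
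\[
\ddt\int_\T\Theta g^2\dd x+\frac{\rmin}2\cD(g)+\int_\T\Theta g^2\dd x\le C .
\]
So $\int\Theta g^2$ is bounded and $\int_{t_1}^{t_2}\cD(g)\dd t\le C(1+t_2-t_1)$. Finally, $\delta_z\rho$ has mean zero, so $|\delta_z\rho|_\infty^2\le2\pi|\delta_zg|_2^2$ and $B\le4\pi\cD(g)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sing}]
Let $[0,T)$ be the maximal interval of existence. If $T<\infty$, then \eqref{e:bounds} holds by \eqref{e:crude} and Lemma~\ref{l:upper}. Lemmas~\ref{l:H1} and~\ref{l:local} then extend the solution beyond $T$. Hence $T=\infty$.

By Lemmas~\ref{l:upper} and~\ref{l:lower}, \eqref{e:bounds} holds on all of $[0,\infty)$, so Lemma~\ref{l:H1} applies with $T=\infty$. Fix $k\ge1$ and put $Y=1+|\rho^{(k)}|_2^2$. By \eqref{e:Hk} and \eqref{e:coercive},
\[
Y'\le\big(C(1+B)-\rmin\Gamma\big)Y+C_{k,\Gamma},
\]
with $C$ independent of $\Gamma$. For large $\Gamma$, Lemma~\ref{l:H1} shows that the integral of the coefficient of $Y$ over any interval $[t_1,t_2]$ is at most $C-(t_2-t_1)$. Thus $Y$ is bounded on $[0,\infty)$. So $\rho$ is bounded in every $C^k$, and Lemma~\ref{l:flock} applies.
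\end{proof}

\section{Optimality of the flocking rate}

\begin{proof}[Proof of Theorem~\ref{t:opt}]
Part (i) was proved in Lemma~\ref{l:flock}. For part (ii) we use a Dirichlet quotient, a standard device from the theory of backward uniqueness, see \cite{Gh1986}.

Define $\rho_X$, $U$, $\cE$ and $\|\cdot\|$ as in Section~\ref{s:align}, with $(\rho_0,w_0)$ replaced by $(\rho_*,w_*)$, where $w_*=\partial_x^{-1}\cL\rho_*$. Then $U(\id)=0$. Choose a smooth periodic $f$ with
\[
\langle f,1\rangle=0,\qquad\|f\|=1,\qquad\cA_{\rho_*}(f)<\lambda(\rho_*)+\eta/2 .
\]
For small $\eps>0$ put $X_0=\id+\eps f$, and take the data $\rho_0=\rho_{X_0}$ and $u_0=U(X_0)\circ X_0^{-1}$. Their momentum is zero because $\partial_x^{-1}\cL$ is skew-symmetric. Also $q_0\circ X_0=\cL\rho_*/\rho_*>-\Sigma$. Hence Theorem~\ref{t:int} or~\ref{t:sing} applies, with constants that are uniform in $\eps$.

Let $X(t)$ be the flow map composed with $X_0$. It solves $X_t=U(X)$, and $\langle X-\id,1\rangle=0$. Its limit is a zero of $U$, so it equals $\id$ by strict convexity. Thus $\rho_\infty=\rho_*$. The function $Z=X-\id$ is bounded in every $C^k$, $\partial_aX$ is bounded below, and \eqref{e:Kdecay} gives
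\begin{equation}\label{e:Z}
\|Z(t)\|\le\int_t^\infty\sqrt{\cK}\dd\tau\le C\sqrt{\cK(t)}\le C\eps e^{-ct}.
\end{equation}

We expand $U$ along the segment $X^s=\id+sZ$, $0\le s\le1$. In the notation of \eqref{e:var} we have $\partial_sy+yy_x=0$, and a second differentiation gives
\[
\partial_s^2U(X^s)=\big(-\cL(\rho y^2)_x+2y\cL(\rho y)_x-y^2\cL\rho_x\big)\circ X^s .
\]
By Taylor's formula and interpolation,
\[
Z_t=-\cT Z+\mathcal R,\qquad \cT Z:=-[\cL,Z](\rho_*),\qquad\|\mathcal R\|\le C|Z|_{C^3}^2\le C\|Z\|^{3/2}.
\]
The operator $\cT$ is symmetric with respect to $\langle\cdot,\cdot\rangle$. As long as $Z\ne0$, the quotient $\Lambda=\langle\cT Z,Z\rangle/\|Z\|^2$ satisfies
\[
\Lambda'=\frac{-2\|(\cT-\Lambda)Z\|^2+2\langle(\cT-\Lambda)Z,\mathcal R\rangle}{\|Z\|^2}\le\frac{\|\mathcal R\|^2}{2\|Z\|^2}\le C\|Z\| .
\]
By \eqref{e:Z}, $\Lambda(t)\le\cA_{\rho_*}(f)+C\eps\le\lambda(\rho_*)+\eta$ if $\eps$ is small. Therefore
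\[
\ddt\log\|Z\|\ge-\lambda(\rho_*)-\eta-C\|Z\|^{1/2}.
\]
The last term is integrable in time by \eqref{e:Z}. So $Z$ never vanishes, and $\|Z(t)\|\ge c\,\eps\,e^{-(\lambda(\rho_*)+\eta)t}$. Since $\|Z\|\le C\sqrt{\cK}\le C|u|_2$, the proof is complete.
\end{proof}

\end{document}
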